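\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cp}{{\mathcal P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rQ}{{\rm Q}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\e}{{\rm e}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\len}{{\rm len}}

\begin{document}

\title[Fragmentation at height and re-rooting]{Fragmentation at height and
re-rooting: a characterization of L\'evy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cutting a L\'evy tree at increasing heights gives a fragmentation process,
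whose dislocation measures were computed by Delmas. We prove a converse. A
fragmentation tree whose law depends continuously on its mass is invariant
under uniform re-rooting if and only if it is a L\'evy tree conditioned on
its mass, provided that L\'evy measures of super-exponential growth are
allowed. An example shows that they cannot be left out. This removes the
self-similarity assumption from a theorem of Haas, Pitman and Winkel. We
also give the dislocation measures for the whole class, with or without a
Brownian part.
\end{abstract}

\maketitle

\section{Introduction}

The L\'evy tree of Le Gall and Le Jan \cite{lglj}, see also
\cite{dlg02,dlg05}, describes the genealogy of a continuous state branching
process with branching mechanism $\psi$. It is defined under an excursion
measure $\N^\psi$ and has a finite total mass $\sigma$. If the points of
height at most $h$ are removed, the tree falls into subtrees. The ranked
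sequence $\Lambda(h)$ of their masses, as a function of $h$, is the
fragmentation at height.

For the Brownian and stable trees, Bertoin \cite{b02} and Miermont
\cite{m03} identified $\Lambda$ as a self-similar fragmentation. Delmas
\cite{d07} treated all $\psi$ of infinite variation without Brownian part.
He showed that, given $\sigma$, the process $\Lambda$ is a fragmentation,
and that a fragment of mass $r$ dislocates according to the measure
$\nu_r^*=r^{-1}\nu_r$, where $\nu_r$ governs the fragmentation at nodes of
\cite{ad08}. Voisin \cite{v11} later computed $\nu_r$ in the presence of a
Brownian part.

We ask which fragmentations arise in this way. A necessary condition is
invariance under uniform re-rooting, which is due to Aldous \cite{a91} for
the Brownian tree and to Duquesne and Le Gall \cite{dlg05,dlg09} for L\'evy
trees. The closest earlier result in the other direction is Theorem 11 of
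Haas, Pitman and Winkel \cite{hpw}: among the \emph{self-similar}
fragmentation trees of \cite{hm}, only the stable trees have this
invariance. Weill \cite{w07} characterized L\'evy trees by a regenerative
property, in which the subtrees above a level are copies of the whole tree.
Here the trees of different masses are not assumed to be related by scaling,
and no measure on the masses is given in advance.

Our main result is Theorem \ref{theo:main}. A fragmentation which is
continuous in its initial mass is invariant under uniform re-rooting if and
only if it comes from a \emph{generalized L\'evy tree}, that is, from an
increasing limit of measures $\e^{c_n\sigma}\N^{\psi_n}$. If the mean height
of a leaf stays away from $0$ for large masses, it comes from an ordinary
L\'evy tree. As consequences, the Brownian tree is the only example with
finite degrees, and we recover the theorem of \cite{hpw}. The statement with
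ordinary L\'evy trees alone is false, see Proposition \ref{prop:ex}. The
additional trees are continuous analogues of the simply generated trees with
super-exponential weights of \cite{jjs}. Theorem \ref{theo:disloc} extends
the results of \cite{d07} on the fragmentation property and the dislocation
measures to every generalized L\'evy tree. The two theorems together give
the dislocation measures of all continuous fragmentations that are invariant
under re-rooting.

Continuity in the mass is automatic in the self-similar case. We prove that
it holds for L\'evy trees under a mild condition on the small jumps, and in
particular whenever there is a Brownian part. We do not classify
discontinuous fragmentations. Theorems \ref{theo:mult} and
\ref{theo:disloc} need no continuity.

Section \ref{sec:not} collects the notation and two preliminary lemmas, and
Section \ref{sec:fh} states the characterization. In Section \ref{sec:mult}
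we describe generalized L\'evy trees by a product formula, from which
Section \ref{sec:dm} derives the dislocation measures. The characterization
is proved in Section \ref{sec:proof}. Section \ref{sec:ex} contains the
examples.

\section{Notations}\label{sec:not}

We write $M[f]$ for the integral of $f$ against a measure $M$, and
$M[f;A]=M[f\ind_A]$. We speak of laws under infinite measures too. Test
functions are measurable and non-negative.

\subsection{Trees and spines}
A \emph{tree} is a complete separable real tree $T$ with a root $\varrho$
and a finite non-zero measure $m$ that gives no mass to segments.
Equivalently, $m$ is non-atomic and carried by the leaves. We set
$\sigma=m(T)$ and denote by $\T$ the set of trees. A \emph{marked tree}
$\bt$ has a second distinguished point $v$, and may have zero mass. Its
\emph{spine} is the segment from $\varrho$ to $v$, of length $\zeta$.
Exchanging $\varrho$ and $v$ is called \emph{reversal}.

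We keep only the part spanned by the distinguished points and the support of
$m$, up to isometry, and we use the Gromov--Prokhorov topology, see
\cite[Section 2]{lvw}. Convergence means that, for each $k\geq0$, the law
under $m^{\otimes k}$ of the matrix of distances between $k$ points and the
distinguished points converges weakly. The law of a random tree is
determined by the joint laws of $\sigma$ and these matrices.

A \emph{forest} is a point measure $\xi$ on $\T$ with finite total mass
$|\xi|=\xi[\sigma]$. A marked tree consists of its spine and of trees $T_j$
grafted on it at heights $h_j$, and $\sigma=\sum_j\sigma(T_j)$. We set
$\xi_h=\sum_{j:h_j=h}\delta_{T_j}$. For $0\leq h<\zeta$, let $\bt_h^-$ be
the marked tree made of the part $[0,h]$ of the spine and the $T_j$ with
$h_j<h$. Let $\bt_h^+$ be made of the part $[h,\zeta]$ and the $T_j$ with
$h_j>h$. We set $Z_h=\sigma(\bt_h^+)$, and $Z_h=0$ for $h\geq\zeta$.

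For $x\in T$, let $\xi(x)$ be the forest of subtrees above $x$, and let
$T_x^-$ be the rest of the tree, marked at $x$. We denote by $\Br$ the set
of $x\neq\varrho$ such that $\xi(x)$ has at least two atoms, and by $\len$
the length measure.

\subsection{L\'evy trees}
A \emph{branching mechanism} is a function
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}
(\e^{-\lambda\ell}-1+\lambda\ell)\,\pi(d\ell),
\]
where $\alpha,\beta\geq0$, $\int(\ell\wedge\ell^2)\pi(d\ell)<\infty$, and
\begin{equation}\label{eq:iv}
\beta>0\quad\text{or}\quad\int_{(0,1)}\ell\,\pi(d\ell)=\infty.
\end{equation}
Let $X$ be the L\'evy process with
$\E[\e^{-\lambda X_t}]=\e^{t\psi(\lambda)}$. Then $\N^\psi$ is the law of
the tree coded by the height process of an excursion of $X$ above its
infimum, and $\N^\psi[1-\e^{-\lambda\sigma}]=\phi(\lambda)$ with
$\phi=\psi^{-1}$. The measure $N=\N^\psi$ satisfies the Bismut decomposition
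\begin{equation}\label{eq:bismut}
N\Big[\int m(dv)\,g(\zeta)\,\e^{-\sum_jf(h_j,T_j)}\Big]
=\int_0^\infty da\,g(a)\,
\e^{-\int_0^a\psi'(N[1-\e^{-f(h,\cdot)}])\,dh}.
\end{equation}
For compact trees this is \cite[Theorem 4.5]{dlg05}, see also
\cite[Theorem 2.1]{ad13}. In general it is the combination of Proposition
3.1.3, Corollary 3.1.6 and Lemma 4.2.4 of \cite{dlg02}, as used in
\cite[Section 5]{d07} and \cite[Section 2]{v11}. See \cite{dw} for
non-compact L\'evy trees in the Gromov--Prokhorov setting.

We need a form of the Girsanov formula of \cite{ad12}. Let $u\geq0$,
$L\in(0,\infty]$ and
$\hat\psi(\lambda)=\psi(\lambda)-\int_{(L,\infty)}\e^{-\lambda\ell}\pi(d\ell)$.
Then
\begin{equation}\label{eq:girsanov}
\N^{\hat\psi(u+\cdot)-\hat\psi(u)}\leq\e^{-\hat\psi(u)\sigma}\N^\psi,
\quad\text{with equality if }L=\infty.
\end{equation}
Indeed, on $[0,t]$ the L\'evy process with the new exponent has density
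$\e^{-uX_t-t\hat\psi(u)}\ind_{\{\text{no jump exceeds }L\}}$ with respect to
$X$. At the hitting time of $-1$ this is $\e^u$ times a product over the
excursions. So the left side of \eqref{eq:girsanov} is the right side
restricted to excursions with no jump exceeding $L$.

\begin{lem}\label{lem:unique}
If a measure $N$ on $\T$ satisfies $N[1\wedge\sigma]<\infty$ and
\eqref{eq:bismut}, then $N=\N^\psi$.
\end{lem}

\begin{proof}
Put $\varphi(\lambda)=N[1-\e^{-\lambda\sigma}]$. Taking $f=\lambda\sigma$
and $g=1$ gives $\varphi'=1/\psi'(\varphi)$. As $\varphi(0)=0$, we get
$\varphi=\phi$. Formula \eqref{eq:bismut} says that $\zeta$ has law
$\e^{-\alpha a}da$ and that, given $\zeta$ and an independent subordinator
$Y$ with exponent $\psi'-\alpha$, the pairs $(h_j,T_j)$ form a Poisson
measure with intensity $\ind_{[0,\zeta]}(h)\,dY_h\,N(dT)$.

Let $M_k^\lambda$ be the law of the distance matrix of
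$\varrho,v_1,\ldots,v_k$ under $\e^{-\lambda\sigma}N(dT)m^{\otimes k}$.
Take $v=v_1$ and group $v_2,\ldots,v_k$ according to the trees $T_j$ which
contain them. By the Palm formula for Poisson measures, each group $B$
contributes a factor $dY_h\,M_{\#B}^\lambda$, and the other trees contribute
$\e^{-\phi(\lambda)Y_\zeta}$. Since $\#B<k$, induction shows that $\psi$
determines $M_k^\lambda$ for all $k\geq1$ and $\lambda>0$. These measures
determine $N$.
\end{proof}

\subsection{Poisson measures without normalization}
Let $E$ be a standard Borel space with a measurable weight
$|x|\in(0,\infty)$. For trees and forests the weight is the mass. A measure
$\gamma$ on $E$ is \emph{admissible} if $\gamma[|x|;|x|\leq R]<\infty$ for
all $R$. We consider point measures $\xi$ on $E$ with finite total weight
$|\xi|$, and we let $A_R$ be the event that all atoms have weight at most
$R$.

For admissible $\gamma$, let $\cp_\gamma$ be the measure which on $A_R$,
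$R\geq1$, equals $\e^{\gamma(1<|x|\leq R)}$ times the Poisson law with
intensity $\ind_{\{|x|\leq R\}}\gamma$. These definitions are consistent,
and $\cp_\gamma(A_1)=1$. If $0\leq g\leq1$ and $\ind_{\{|x|\leq1\}}-g$ is
$\gamma$-integrable, then
\begin{equation}\label{eq:exp}
\cp_\gamma\Big[\prod_{x\in\xi}g(x)\Big]
=\exp\big(-\gamma[\ind_{\{|x|\leq1\}}-g]\big).
\end{equation}
The Campbell measure of a measure $M$ on point measures is defined by
$C_M[F]=M[\sum_{x\in\xi}F(x,\xi-\delta_x)]$. It determines $M$ on
$\{\xi\neq0\}$. The Campbell measure of $\cp_\gamma$ is
$\gamma\otimes\cp_\gamma$. The next lemma adapts Mecke's converse
\cite{mecke} to infinite measures.

\begin{lem}\label{lem:mecke}
Let $\gamma$ be $\sigma$-finite. Let $M\neq0$ be a measure on pairs
$(a,\xi)$, $a>0$, which is finite on $\{a\in K,|\xi|\leq R\}$ for all $R$
and all compact $K\subset(0,\infty)$. Assume that, for all $F$,
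\[
M\Big[\sum_{x\in\xi}F(a,x,\xi-\delta_x)\Big]
=M\Big[a\int\gamma(dx)F(a,x,\xi)\Big].
\]
Then $\gamma$ is admissible, and $M=w(da)\cp_{a\gamma}(d\xi)$ for a Radon
measure $w$ on $(0,\infty)$.
\end{lem}

\begin{proof}
The choice $F=|x|\ind_{\{|x|\leq R,\,|\xi|\leq R,\,a\in K\}}$, with $K$ and
$R$ large, shows that $\gamma$ is admissible. Let $D=\{\delta<|x|\leq R\}$.
Applying the assumption $n$ times gives
\[
M[F;A_R,\xi(D)=n]=M\Big[\frac{a^n}{n!}\int_{D^n}
F\Big(a,\xi+\sum_i\delta_{x_i}\Big)\gamma^{\otimes n}(dx);A_\delta\Big].
\]
Thus on $A_R$, given $a$ and the restriction $\xi^\delta$ of $\xi$ to
$\{|x|\leq\delta\}$, the atoms in $D$ are Poisson with intensity $a\gamma$.
For $a\in K$, their total weight is at most $1$ with probability at least
some $c>0$ which does not depend on $\delta$. Hence
\[
c\,M(a\in K,A_R,|\xi^\delta|\leq1)\leq M(a\in K,|\xi|\leq2)<\infty.
\]
Let $\delta\to0$. We get $M(a\in K,A_R)<\infty$, and on $A_R$, given $a$,
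the measure $\xi$ is Poisson with intensity $a\ind_{\{|x|\leq R\}}\gamma$.
Let $w$ be the law of $a$ on $A_1$. The first display with $\delta=1$ gives
the result on each $A_R$, and these events exhaust the space.
\end{proof}

\section{The fragmentation at height}\label{sec:fh}

Let $(\rP_r,r>0)$ be a measurable family of probability measures on $\T$
with $\rP_r(\sigma=r)=1$. Let $\rQ_r=r^{-1}\rP_r(dT)m(dv)$ be the law of the
tree marked at a uniform leaf. The family is a \emph{fragmentation} if, for
all $r>0$, $h\geq0$ and all $F,F'$,
\begin{equation}\label{eq:frag}
\rQ_r\big[F(\bt_h^-,\xi_h)F'(\bt_h^+);\zeta>h\big]
=\rQ_r\big[F(\bt_h^-,\xi_h)\,\rQ_{Z_h}[F'];\zeta>h\big].
\end{equation}
In words, a subtree above level $h$, given its mass $x$ and the rest of the
tree, has law $\rP_x$. Resampling the subtrees one at a time shows that they
are conditionally independent. So this is the usual fragmentation property
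of $\Lambda$, stated together with the genealogy.

The fragmentation is \emph{continuous} if $r\mapsto\rP_r$ is weakly
continuous. It is \emph{invariant under re-rooting} if, for every $r$, the
tree re-rooted at a uniform leaf has law $\rP_r$.

For a non-zero admissible measure $\N$ on $\T$, we use the notation
\[
\Q=\N(dT)m(dv),\qquad\pi_*=\N(\sigma\in\cdot),\qquad U(dr)=r\,\pi_*(dr),
\]
and we write $\N=\int\pi_*(dr)\N_r$ for its disintegration with respect to
$\sigma$. We call $\N$ a \emph{generalized L\'evy tree} if it is the
increasing limit of measures $\e^{c_n\sigma}\N^{\psi_n}$, where $c_n\in\R$
and the $\psi_n$ are branching mechanisms. The factors $\e^{c_n\sigma}$ do
not affect the laws given $\sigma$.

\begin{theo}\label{theo:main}
For a continuous fragmentation $(\rP_r,r>0)$, the following are equivalent.
\begin{enumerate}
\item[(i)] It is invariant under re-rooting.
\item[(ii)] There is a generalized L\'evy tree $\N$ such that
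$\N=\int\pi_*(dr)\rP_r$.
\end{enumerate}
In this case $\pi_*$ has full support, so that $\N$ determines $\rP_r$ for
every $r$. If moreover $\liminf_{r\to\infty}\rQ_r[\zeta]>0$, one can take
$\N=\N^\psi$ for a branching mechanism $\psi$.
\end{theo}

\begin{cor}\label{cor:main}
Consider a continuous fragmentation which is invariant under re-rooting.
\begin{enumerate}
\item[(a)] If all branch points have finite degree, it is the Brownian tree,
up to a constant factor on distances.
\item[(b)] Assume that, for some $a>0$, $\rP_r$ is obtained from $\rP_1$ by
multiplying masses by $r$ and distances by $r^a$. Then it is a stable tree
with index in $(1,2]$, up to a constant factor on distances.
\end{enumerate}
\end{cor}

Part (b) is \cite[Theorem 11 (ii)]{hpw}. The proofs are given in Section
\ref{sec:proof}.

\section{Generalized L\'evy trees}\label{sec:mult}

\begin{theo}\label{theo:mult}
A non-zero admissible measure $\N$ on $\T$ is a generalized L\'evy tree if
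and only if, for all $H$,
\begin{equation}\label{eq:mult}
\Q\Big[\int_0^\zeta H(\bt_h^-,\bt_h^+)\,dh\Big]=\Q\otimes\Q[H].
\end{equation}
In this case there are $\kappa\in\R$, $\beta\geq0$ and a measure $\pi$ on
$(0,\infty)$, satisfying \eqref{eq:iv} and
$\int_{(0,L]}\ell^2\pi(d\ell)<\infty$ for all $L$, such that the law of
$(\zeta,\sum_{h:\xi_h\neq0}\delta_{(h,\xi_h)})$ under $\Q$ is
\begin{equation}\label{eq:spine}
\e^{-\kappa a}da\;\cp_{\ind_{[0,a]}dh\otimes\Gamma},
\end{equation}
where $(h,\xi)$ has weight $|\xi|$ and
\begin{equation}\label{eq:Gamma}
\Gamma=2\beta\,\N(\delta_T\in\cdot)+\int\ell\,\pi(d\ell)\,\cp_{\ell\N}.
\end{equation}
If $\pi$ has bounded support, or if $\Q[\e^{-\lambda\sigma}]<\infty$ for
some $\lambda$, then $\N=\e^{c\sigma}\N^\psi$, where $\psi$ has quadratic
coefficient $\beta$ and L\'evy measure $\e^{-u\ell}\pi(d\ell)$, for some
$c,u\in\R$.
\end{theo}

Splitting the inner integral of \eqref{eq:bismut} at $h$ shows that
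$\N^\psi$ satisfies \eqref{eq:mult}. This identity is preserved by the
factor $\e^{c\sigma}$ and by increasing limits. Hence generalized L\'evy
trees satisfy it. From now on in this section we assume \eqref{eq:mult}. We
determine the law of the spine, then that of the branch points, and finally
we truncate the large branch points.

\begin{lem}\label{lem:spine}
The measure $U$ has full support. There are $\kappa\in\R$ and an admissible
measure $\Gamma$ on non-zero forests such that \eqref{eq:spine} holds and
\begin{equation}\label{eq:triple}
\Q\Big[\sum_{h:\xi_h\neq0}H(\bt_h^-,\xi_h,\bt_h^+)\Big]
=\Q\otimes\Gamma\otimes\Q[H].
\end{equation}
Moreover $\Gamma(|\xi|\leq1)=\N(\sigma\leq1)=\infty$.
\end{lem}

\begin{proof}
Nothing is grafted at the root of $\bt_h^+$ or at the mark of $\bt_h^-$. By
\eqref{eq:mult}, it follows that $\xi_0=\xi_\zeta=0$, $\Q$-a.e. Since
$Z_h\to0$ as $h\uparrow\zeta$, \eqref{eq:mult} also gives
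$U((0,\varepsilon])>0$ for all $\varepsilon>0$. Finally it gives
\begin{equation}\label{eq:UU}
U*U(dr)=\Q[\zeta;\sigma\in dr].
\end{equation}
So the support of $U$ is closed under addition and contains arbitrarily
small positive numbers. It is therefore full.

Let $C$ be the measure on the left of \eqref{eq:triple}. Fix a bounded
function $F(\bt,\xi)$ which vanishes unless $\sigma(\bt)\leq R$ and
$1/R\leq|\xi|\leq R$. The measure $M=C[F\otimes\cdot\,]$ is finite on sets
of bounded mass. Applying \eqref{eq:mult} at the heights above the chosen
forest, we get
\[
M\Big[\int_0^\zeta F_1(\bt_h^-)F_2(\bt_h^+)\,dh\Big]=M[F_1]\,\Q[F_2].
\]
Take $F_1=\varepsilon^{-1}\ind_{\{\zeta\leq\varepsilon,\sigma\leq1\}}$, and
take $F_2$ bounded, continuous and zero for large masses. We have
$\bt_h^+\to\bt$ as $h\downarrow0$, $M$-a.e. By dominated convergence, the
left side tends to $M[F_2]$ as $\varepsilon\to0$. Thus $M$ is a multiple of
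$\Q$, and $C$ has the form $C'\otimes\Q$. The same argument below the chosen
forest gives $C=\Q\otimes C''$. This proves \eqref{eq:triple} with the
$\sigma$-finite measure
\[
\Gamma[g]=\Q(\sigma\leq1)^{-2}\,
C[\ind_{\{\sigma\leq1\}}\otimes g\otimes\ind_{\{\sigma\leq1\}}].
\]

The tree $\bt\setminus\xi_h$ obtained by removing $\xi_h$ is the
concatenation of $\bt_h^-$ and $\bt_h^+$. So \eqref{eq:triple} and
\eqref{eq:mult} give
\[
\Q\Big[\sum_{h:\xi_h\neq0}H(h,\xi_h,\bt\setminus\xi_h)\Big]
=\int\Gamma(d\xi)\,\Q\Big[\int_0^\zeta H(h,\xi,\bt)\,dh\Big].
\]
Apply Lemma \ref{lem:mecke} with $a=\zeta$ to the atoms $(h/\zeta,\xi_h)$.
It shows that $\Gamma$ is admissible and that \eqref{eq:spine} holds with a
non-zero Radon measure $w(da)$ in place of $\e^{-\kappa a}da$. Now restrict
\eqref{eq:mult} to the event that $|\xi_h|\leq1$ for all $h$. We find that
$w\otimes w$ is the image of $w(da)\ind_{[0,a]}(h)dh$ under
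$(a,h)\mapsto(h,a-h)$. Hence $w$ has a density, which satisfies
$w(a)w(b)=w(a+b)$ a.e. It is therefore an exponential.

If $\Gamma(|\xi|\leq1)$ were finite, \eqref{eq:spine} would give
$\Q(\sigma=0)>0$, which is false. Finally, let $c=\Gamma[|\xi|;|\xi|\leq1]$.
By \eqref{eq:spine} and Markov's inequality, for $\varepsilon\leq1$,
\[
\varepsilon\,\N(\sigma\leq\varepsilon)\geq\Q(\sigma\leq\varepsilon)
\geq\int_0^1\e^{-\kappa a}(1-ca/\varepsilon)_+\,da\geq c'\varepsilon,
\]
with $c'>0$ independent of $\varepsilon$. Since $\sigma>0$, this forces
$\N(\sigma\leq1)=\infty$.
\end{proof}

The next lemma is a version, for infinite measures, of the characterization
of mixed Poisson and binomial processes by their Palm measures, due to
Papangelou \cite{p74} and Kallenberg \cite{k75}.

\begin{lem}\label{lem:branch}
Formula \eqref{eq:Gamma} holds with $(\beta,\pi)$ as in Theorem
\ref{theo:mult}, and
\begin{equation}\label{eq:int}
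\int\ell^2\pi(d\ell)\,\cp_{\ell\N}(|\xi|\leq R)<\infty
\quad\text{for all }R.
\end{equation}
There is a measurable function $\Delta$ on forests, unchanged when one tree
is added, such that $\Delta(0)=0$ and, for $\pi$-a.e.\ $\ell$,
$\Delta=\ell$ $\cp_{\ell\N}$-a.e.
\end{lem}

\begin{proof}
Work under $\N(dT)m(dv)m(dv')$, and let $x$ be the branch point of $v$ and
$v'$. Write $\xi(x)=\delta_{T_1}+\delta_{T_2}+\xi$, where $v\in T_1$ and
$v'\in T_2$. By \eqref{eq:triple}, the law of $(T_x^-,T_1,T_2,\xi)$ is
\[
\sigma(T_1)\sigma(T_2)\,\Q(d\bt)\,\N(dT_1)\,C_\Gamma(dT_2,d\xi).
\]
It is symmetric in $T_1$ and $T_2$. Integrating $T_1$ over
$B=\{1/2<\sigma\leq1\}$, we obtain $C_\Gamma=\N\otimes\Gamma_2$, where
$\Gamma_2=C_\Gamma(B,\cdot)/\N(B)$. Removing two trees from a forest of law
$\Gamma$ gives the measure $\N\otimes C_{\Gamma_2}$, which is symmetric as
well. So $C_{\Gamma_2}=\N\otimes\Gamma_3$ for some $\Gamma_3$. Since
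$\xi(B)\leq2|\xi|$ and $\Gamma$ is admissible, both $\Gamma_2$ and
$\Gamma_3$ are finite on $\{|\xi|\leq R\}$.

As $\N(\sigma\leq1)=\infty$, there are $\varepsilon_n\downarrow0$ such that
the sets $B_n=\{\varepsilon_{n+1}<\sigma\leq\varepsilon_n\}$ satisfy
$0<\N(B_n)\to\infty$. Put $Y_n=\xi(B_n)/\N(B_n)$ and
$\bar\N_n=\N(\cdot\,|B_n)$. Let $\chi\in C_c((0,\infty))$. Then
\begin{multline*}
\Gamma[Y_nY_k\,\chi(|\xi|)]
=\int\bar\N_n(dT)\bar\N_k(dT')\,
\Gamma_3[\chi(|\xi|+\sigma(T)+\sigma(T'))]\\
+\frac{\ind_{\{n=k\}}}{\N(B_n)}\int\bar\N_n(dT)\,
\Gamma_2[\chi(|\xi|+\sigma(T))].
\end{multline*}
This tends to $\Gamma_3[\chi(|\xi|)]$ as $n,k\to\infty$. So $(Y_n)$ is
Cauchy in $L^2$ of the finite measure $\chi(|\xi|)\Gamma$. Choose a
subsequence along which it converges $\Gamma$-a.e., and let $\Delta$ be the
upper limit along this subsequence.

Let $F$ be $\chi(|\xi|)$ times a bounded function of the trees of $\xi$ with
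mass larger than some $\delta>0$. Then
\[
\Gamma[\Delta F]=\lim_n\Gamma[Y_nF]
=\lim_n\int\bar\N_n(dT)\,\Gamma_2[F(\xi+\delta_T)]=\Gamma_2[F].
\]
Such functions determine measures on non-zero forests. With
$2\beta=\Gamma_2(\{0\})$, we have proved that
\[
C_\Gamma=\N\otimes(\Delta\,\Gamma+2\beta\,\delta_0).
\]
Adding a tree does not change $\Delta$. Hence $\ind_{\{\Delta=0\}}\Gamma$
has Campbell measure $2\beta\,\N\otimes\delta_0$, and it equals
$2\beta\,\N(\delta_T\in\cdot)$. On $\{\Delta>0\}$, if this set is not null,
Lemma \ref{lem:mecke} applies to the law of $(\Delta,\xi)$, because
$\Delta\,\Gamma\leq\Gamma_2$. Writing $w(d\ell)=\ell\,\pi(d\ell)$, we get
\eqref{eq:Gamma} and the last assertion of the lemma.

The bound $\Delta\,\Gamma\leq\Gamma_2$ also gives \eqref{eq:int}. As
$\cp_{\ell\N}(|\xi|\leq1)$ is positive and non-increasing in $\ell$, we get
$\int_{(0,L]}\ell^2\pi(d\ell)<\infty$. If \eqref{eq:iv} failed, then
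\eqref{eq:int} would give $\Gamma(|\xi|\leq1)<\infty$, contradicting Lemma
\ref{lem:spine}.
\end{proof}

Define a measure on forests by
\begin{equation}\label{eq:mu}
\mu=\beta\,\N\otimes\N(\delta_T+\delta_{T'}\in\cdot)
+\int\pi(d\ell)\,\cp_{\ell\N}.
\end{equation}
Then $C_\mu=\N\otimes\Gamma$. A point $x\in\Br$ lies on the spine of $v$ for
a set of $v$ of mass $|\xi(x)|$. So \eqref{eq:triple} gives
\begin{equation}\label{eq:br}
\begin{split}
\N\Big[\sum_{x\in\Br}H(T_x^-,\xi(x))\Big]
&=\int\Q(d\bt)\,C_\mu(dT,d\xi)\,
\frac{\sigma(T)H(\bt,\xi+\delta_T)}{|\xi|+\sigma(T)}\\
&=\Q\otimes\mu[H].
\end{split}
\end{equation}
Let $\Delta_x=\Delta(\xi(x))$. For $L\geq1$, let $W_L$ be the indicator of
the event that $\Delta_x\leq L$ for all $x\in\Br$. By \eqref{eq:br} and
\eqref{eq:int}, the number of points with $\Delta_x>1$ is $\N$-integrable on
$\{\sigma\leq R\}$. Therefore
\begin{equation}\label{eq:WL}
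\N[1-W_L;\sigma\leq R]<\infty,\qquad
W_L\uparrow1\quad\N\text{-a.e. as }L\to\infty.
\end{equation}

\begin{lem}\label{lem:trunc}
For $L\geq1$, there are $c,u\in\R$ such that $W_L\N=\e^{c\sigma}\N^\psi$,
where $\psi$ is a branching mechanism with quadratic coefficient $\beta$ and
L\'evy measure $\e^{-u\ell}\ind_{\{\ell\leq L\}}\pi(d\ell)$.
\end{lem}

\begin{proof}
For $u\in\R$, set
\[
\Psi_L(u)=\kappa+2\beta u+\int\ell\,\pi(d\ell)
\big(\cp_{\ell\N}(|\xi|\leq1)-\ind_{\{\ell\leq L\}}\e^{-u\ell}\big).
\]
The bracket is $O(\ell)$ as $\ell\to0$, so the integral converges by Lemma
\ref{lem:branch}. We have
\begin{equation}\label{eq:shift}
\Psi_L(u+\lambda)=\Psi_L(u)+2\beta\lambda
+\int_{(0,L]}\ell(1-\e^{-\lambda\ell})\,\e^{-u\ell}\pi(d\ell).
\end{equation}
Thus $\Psi_L$ increases to $\infty$, by \eqref{eq:iv}, and $\Psi_L(u)=O(u)$
as $u\to\infty$.

Let $k(h,T)\in[0,1]$ satisfy
$\sup_h\N[|\ind_{\{\sigma\leq1\}}-k(h,\cdot)|]<\infty$. We use
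\eqref{eq:exp} in \eqref{eq:spine} and then in \eqref{eq:Gamma} to get
\begin{multline}\label{eq:laplace}
\Q\Big[g(\zeta)\prod_h\ind_{\{\Delta(\xi_h)\leq L\}}\prod_jk(h_j,T_j)\Big]\\
=\int_0^\infty da\,g(a)\exp\Big(-\int_0^a
\Psi_L\big(\N[\ind_{\{\sigma\leq1\}}-k(h,\cdot)]\big)\,dh\Big).
\end{multline}
The integrability required in \eqref{eq:exp} follows from \eqref{eq:int} and
from the bound
$\cp_{\ell\N}[|\ind_{\{|\xi|\leq1\}}-\prod_{T\in\xi}k(h,T)|]=O(\ell)$ for
$\ell\leq L$. This bound holds on $A_1$ by first moments, and the complement
of $A_1$ contributes at most $\e^{\ell\N[k(h,\cdot);\sigma>1]}-1$. Note also
that $W_L(T)=\prod_h\ind_{\{\Delta(\xi_h)\leq L\}}\prod_jW_L(T_j)$.

We now show that the law of $\sigma$ under $W_L\N$ grows at most
exponentially. For $R\geq1$ and $\lambda\in\R$, put
\[
\phi_R(\lambda)=\N[\ind_{\{\sigma\leq1\}}
-W_L\e^{-\lambda\sigma}\ind_{\{\sigma\leq R\}}],
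\]
which is finite by \eqref{eq:WL}. We have
$\phi_R'(\lambda)=\Q[W_L\e^{-\lambda\sigma};\sigma\leq R]$. As
$\lambda\to\infty$, $\phi_R(\lambda)\to\infty$ and
$\phi_R(\lambda)=O(\lambda)$. Let $E_R$ be the event that
$\sigma(T_j)\leq R$ for all $j$. It contains $\{\sigma\leq R\}$. When
$\Psi_L(\phi_R(\lambda))>0$, \eqref{eq:laplace} gives
$\Q[W_L\e^{-\lambda\sigma};E_R]=1/\Psi_L(\phi_R(\lambda))$. Let $J$ be a
primitive of $\Psi_L$ and $D_R(\lambda)=J(\phi_R(\lambda))-\lambda$. For
such $\lambda$,
\[
D_R'(\lambda)=-\Psi_L(\phi_R(\lambda))\,
\Q[W_L\e^{-\lambda\sigma};E_R,\sigma>R],
\]
and $D_R'(\lambda)\leq-1$ for all other $\lambda$. So $D_R$ is
non-increasing, and $D_R'(\lambda)=O(\lambda\e^{-\lambda})$ at infinity.
Hence $D_R$ has a finite limit $d$ at infinity. This limit does not depend
on $R$, because $\phi_1(\lambda)-\phi_R(\lambda)=O(\e^{-\lambda})$. We
conclude that
\[
J(\phi_R(\lambda))\geq\lambda+d\quad\text{for all }\lambda\in\R,\ R\geq1.
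\]
Choose $u_0$ with $\Psi_L(u_0)>0$, and $c>0$ with $c+d>J(u_0)$. On
$[c,\infty)$ the continuous function $\phi_R$ avoids $u_0$ and tends to
$\infty$. So $\phi_R(c)>u_0$. Letting $R\to\infty$, we get
\[
u:=\N[\ind_{\{\sigma\leq1\}}-W_L\e^{-c\sigma}]\geq u_0.
\]

In particular $N=W_L\e^{-c\sigma}\N$ satisfies $N[1\wedge\sigma]<\infty$. By
\eqref{eq:shift}, $\Psi_L(u+\cdot)$ is the derivative of a branching
mechanism $\psi$ as in the statement. Take $k=W_L\e^{-c\sigma-f}$ in
\eqref{eq:laplace}, with $f$ at most a multiple of $\sigma$. We obtain
\eqref{eq:bismut} for $N$, for such $f$ and then for all $f$ by monotone
limits. Lemma \ref{lem:unique} gives $N=\N^\psi$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{theo:mult}]
By Lemma \ref{lem:trunc} and \eqref{eq:WL}, $\N$ is a generalized L\'evy
tree. If $\pi$ is carried by $(0,L]$, then $W_L=1$ a.e.\ by \eqref{eq:br}.
Suppose finally that $\Q[\e^{-c\sigma}]<\infty$ with $c>0$, and set
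$u=\N[\ind_{\{\sigma\leq1\}}-\e^{-c\sigma}]$. Let $L\to\infty$ in
\eqref{eq:laplace} with $k=\e^{-c\sigma-f}$. The case $f=0$, $g=1$ shows
that the decreasing limit $\Psi_\infty(u)$ is positive. In particular
$\int_{(1,\infty)}\ell\e^{-u\ell}\pi(d\ell)<\infty$, and the last paragraph
of the preceding proof applies with $L=\infty$.
\end{proof}

\section{Dislocation measures}\label{sec:dm}

Let $\N$ be a generalized L\'evy tree. Denote by $s(\xi)$ the ranked
sequence of the masses of a forest $\xi$. At a point $x\in\Br$, a fragment
of mass $|\xi(x)|$ dislocates into $s(\xi(x))$. Let $\hat s(x)$ be the
ranked masses of all the components of $T\setminus\{x\}$, including that of
the root. We set
\[
\Theta=2\beta\,\len+\sum_{x\in\Br}\Delta_x\delta_x,\qquad
\nu_r[g]=\N_r\Big[\int\Theta(dx)\,g(\hat s(x))\Big],\qquad
\nu_r^*=r^{-1}\nu_r.
\]
Thus $\nu_r$ is the splitting rate of a tree of mass $r$ which is cut with
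intensity $\Theta$, as in \cite{ad08,v11}.

\begin{theo}\label{theo:disloc}
Let $\N$ be a generalized L\'evy tree. For every $h\geq0$, the family
$(\N_r)$ satisfies \eqref{eq:frag} for $\pi_*$-a.e.\ $r$. Its dislocation
measures are the $\nu_r^*$: for $\pi_*$-a.e.\ $r$ and all $F,g$,
\begin{equation}\label{eq:comp}
\N_r\Big[\sum_{x\in\Br}F(T_x^-)\,g(s(\xi(x)))\Big]
=\N_r\Big[\int\len(dx)\,F(T_x^-)\,\nu^*_{|\xi(x)|}[g]\Big].
\end{equation}
With $\mu$ defined by \eqref{eq:mu}, they are given by
\begin{equation}\label{eq:nu}
\int\pi_*(dr)\,\nu_r^*[g]=\mu[g(s(\xi))].
\end{equation}
\end{theo}

\begin{rem}
Let $\N=\N^\psi$. Comparing \eqref{eq:bismut} with \eqref{eq:spine}, we see
that \eqref{eq:Gamma} and \eqref{eq:mu} hold with the coefficients
$\beta,\pi$ of $\psi$ if $\cp_{\ell\N}$ is replaced by the ordinary Poisson
law. Let $\Delta S_{[0,\ell]}$ be the ranked jumps on $[0,\ell]$ of a
subordinator with exponent $\phi$. The right side of \eqref{eq:nu} is then
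\[
\beta\iint\pi_*(dx)\pi_*(dy)\,g(x\vee y,x\wedge y,0,\ldots)
+\int\pi(d\ell)\,\E[g(\Delta S_{[0,\ell]})].
\]
In \eqref{eq:comp}, take for $F$ a function of the height of $x$ times
$1-\sigma(T_x^-)/r$, which is the probability that a uniform leaf lies above
$x$. We find that the tagged fragment dislocates with intensity
$\ind_{\{Z_h>0\}}dh\,\nu^*_{Z_h}$. For $\beta=0$, this is the result of
\cite[Theorem 5.1 and Lemma 5.5]{d07}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{theo:disloc}]
Splitting \eqref{eq:spine} at $h$ shows that, on $\{\zeta>h\}$, the law of
$((\bt_h^-,\xi_h),\bt_h^+)$ under $\Q$ is a product measure with second
factor $\Q$. Conditioning on the total mass gives \eqref{eq:frag}.

Divide the integrand of \eqref{eq:mult} by $Z_h$. This gives
\begin{equation}\label{eq:len}
\N\Big[\int\len(dx)\,H(T_x^-,\xi(x))\Big]
=\int\Q(d\bt)\,\N(dT)\,H(\bt,\delta_T).
\end{equation}
By \eqref{eq:len} and \eqref{eq:br}, the law of $(T_x^-,\xi(x))$ under
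$\N(dT)\Theta(dx)$ is $\Q\otimes\Gamma$. Using $C_\mu=\N\otimes\Gamma$, we
get
\[
\int\pi_*(dr)\,\nu_r[g]
=\int\N(dT)\Gamma(d\xi)\,\sigma(T)\,g(s(\xi+\delta_T))
=\mu[|\xi|\,g(s(\xi))].
\]
Since $\nu_r$ is carried by sequences with sum $r$, this proves
\eqref{eq:nu}. By \eqref{eq:br}, \eqref{eq:len} and \eqref{eq:nu}, both
sides of \eqref{eq:comp}, with $\N$ in place of $\N_r$, are equal to
$\Q[F]\,\mu[g(s(\xi))]$. So they define the same measure on pairs $(\bt,s)$.
Disintegrating it with respect to the total mass $\sigma(\bt)+\sum_is_i$
gives \eqref{eq:comp}.
\end{proof}

\section{Proof of the characterization}\label{sec:proof}

In the three lemmas below, $(\rP_r)$ is a continuous fragmentation which is
invariant under re-rooting. Our task is to find a measure on the masses for
which \eqref{eq:mult} holds. For functions $f,g$ on $(0,\infty)$, set
\[
G(r,dx)=\rQ_r\Big[\int_0^\zeta\ind_{\{Z_h\in dx\}}\,dh\Big],\qquad
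f\star g(r)=\int G(r,dx)\,f(r-x)g(x).
\]

\begin{lem}\label{lem:cut}
The measure $G(r,\cdot)$ is finite, non-zero, carried by $(0,r)$, invariant
under $x\mapsto r-x$, and weakly continuous in $r$. For all $F,F'$,
\begin{equation}\label{eq:cut}
\rQ_r\Big[\int_0^\zeta F(\bt_h^-)F'(\bt_h^+)\,dh\Big]
=\int G(r,dx)\,\rQ_{r-x}[F]\,\rQ_x[F'].
\end{equation}
\end{lem}

\begin{proof}
Let $v_0,v_1,\ldots$ be independent uniform leaves. Invariance under
re-rooting says that the distance matrices of $(\varrho,v_1,v_2,\ldots)$ and
of $(v_0,v_1,v_2,\ldots)$ have the same law. The former is thus
exchangeable, and $\rQ_r$ is invariant under reversal. This gives the
symmetry of $G(r,\cdot)$. We have $\zeta>0$ a.s., and $Z_h>0$ for $h<\zeta$
because $v$ is in the support of $m$. So $G(r,\cdot)$ is non-zero and, by
symmetry, carried by $(0,r)$.

By \eqref{eq:frag}, we may replace $F'(\bt_h^+)$ by $\rQ_{Z_h}[F']$ on the
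left of \eqref{eq:cut}. Now reverse the tree, apply \eqref{eq:frag} to the
other piece, and reverse again. Since every $\rQ_x$ is invariant under
reversal, this replaces $F(\bt_h^-)$ by $\rQ_{r-Z_h}[F]$ and proves
\eqref{eq:cut}.

Let $r\in[a,b]\subset(0,\infty)$. By continuity there is $h_0$ such that
$\rQ_x(\zeta>h_0)\leq1/2$ for all $x\in[a/2,b]$. Then \eqref{eq:frag} gives
$\rQ_r(Z_{nh_0}\geq r/2)\leq2^{-n}$. By reversal, the times spent by $Z$
above and below $r/2$ before $\zeta$ have the same law. So $\zeta$ has an
exponential tail, uniformly in $r\in[a,b]$. Next, $\int_0^\zeta Z_h^k\,dh$
is the integral under $m^{\otimes k}$ of the height of the last common
ancestor of $v,v_1,\ldots,v_k$. It is a continuous function of $\bt$,
bounded by $r^k\zeta$. Hence all moments of $G(r,\cdot)$ are finite and
continuous in $r$, which implies weak continuity.
\end{proof}

Cut the spine at heights $h_1<\cdots<h_{n-1}$ chosen according to Lebesgue
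measure. Let $G_n(r,\cdot)$ be the law of the masses of the $n$ pieces under
$\rQ_r$, with $G_1(r,\cdot)=\delta_r$. By \eqref{eq:cut}, $G_{n+1}$ is
obtained from $G_n$ by splitting any one coordinate $y$ according to
$G(y,\cdot)$. Thus $\star$ is commutative and associative, and
$G_n(r,\cdot)$ is the symmetric measure which integrates
$f_1\otimes\cdots\otimes f_n$ to $f_1\star\cdots\star f_n(r)$. By continuity
of $G$, the space $C_c((0,\infty))$ is closed under $\star$.

\begin{lem}\label{lem:supp}
For every $r>0$, the support of $G(r,\cdot)$ is $[0,r]$.
\end{lem}

\begin{proof}
Let $b$ be the infimum of the $y$ such that $G_n(r,\{\max_ix_i<y\})>0$ for
some $n$. Suppose that $b>0$. Since $G(b,\cdot)$ charges $(0,b)$, continuity
provides $\delta>0$ such that
\[
G_2(y,\{x_1\vee x_2<b-\delta\})>0\quad\text{whenever }|y-b|\leq\delta.
\]
Choose $n$ with $G_n(r,\{\max_ix_i<b+\delta\})>0$. There is a set $I$ of
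indices such that, with positive measure, $x_i\in[b-\delta,b+\delta)$ for
$i\in I$ and $x_i<b-\delta$ for $i\notin I$. Splitting the coordinates in
$I$ gives $G_{n+\#I}(r,\{\max_ix_i<b-\delta\})>0$, a contradiction.

So $b=0$. For each $\varepsilon>0$ there is therefore an $n$ such that, with
positive measure, the values $Z_{h_1},\ldots,Z_{h_{n-1}}$ meet every
subinterval of $(0,r)$ of length $\varepsilon$. Each such interval is then
charged by $G(r,\cdot)$.
\end{proof}

The next lemma is the key step. Its proof borrows the infinite volume limit
which is classically used to construct Gibbs measures.

\begin{lem}\label{lem:char}
There is a non-zero measure $U$ on $(0,\infty)$, finite on bounded sets,
such that $U[f\star g]=U[f]\,U[g]$ for all $f,g$.
\end{lem}

\begin{proof}
Fix a continuous $f\geq0$ with $\{f>0\}=(1,3)$. By Lemma \ref{lem:supp}, the
continuous function $f^{\star j}$ is positive exactly on $(j,3j)$. Let
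$(X_1,\ldots,X_n)$ have law $f^{\otimes n}G_n(2n,\cdot)/f^{\star n}(2n)$,
and let $S_j=X_1+\cdots+X_j$. This vector is exchangeable and $S_n=2n$. For
continuous $g_1,\ldots,g_j$, the splitting property of $G_n$ gives
\begin{equation}\label{eq:gibbs}
\E\Big[f^{\star j}(S_j)\prod_{i\leq j}g_i(X_i)\Bigm|S_j,(X_i)_{i>j}\Big]
=(g_1f)\star\cdots\star(g_jf)(S_j).
\end{equation}
Along a subsequence, these vectors converge in law to an infinite
exchangeable sequence in $[1,3]$. All functions in \eqref{eq:gibbs} are
continuous, so this identity holds in the limit.

By de Finetti's theorem, the limit sequence is i.i.d.\ given a random law
$V$, which is a function of $(X_i)_{i>j}$ for each $j$. Before the limit,
${\rm Cov}(X_1,X_2)=-{\rm Var}(X_1)/(n-1)$. So $V$ has mean $2$ a.s. Using
countably many test functions, we can fix a realization of $V$ with mean $2$
and the following property. Under $V^{\otimes j}$, the conditional law given
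$S_j=s\in(j,3j)$ is
\begin{equation}\label{eq:cond}
f^{\otimes j}G_j(s,\cdot)/f^{\star j}(s).
\end{equation}

If $V$ had an atom at $1$, then under $V^{\otimes2}$ the event
$\{X_1=1,\,2<S_2\leq4\}$ would have positive probability. This contradicts
\eqref{eq:cond}, as $f(1)=0$. Likewise $V$ has no atom at $3$. Let
$x\in(1,3)$ be in the support of $V$. Then $2x$ is in the support of $S_2$.
By \eqref{eq:cond} and Lemma \ref{lem:supp}, the support of $V$ contains
every $y$ such that $y$ and $2x-y$ lie in $(1,3)$. This support is thus open
and closed in $(1,3)$, and it is full.

Let $w_j=V^{*j}/f^{\star j}$, a Radon measure on $(j,3j)$ with full support.
Take $g\in C_c((j,3j))$ and $g'\in C_c((k,3k))$. We compute the mean of
$(g/f^{\star j})(S_j)\,(g'/f^{\star k})(S_{j+k}-S_j)$ once by independence
and once by \eqref{eq:cond}. This yields
\begin{equation}\label{eq:w}
w_j[g]\,w_k[g']=w_{j+k}[g\star g'].
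\end{equation}
Fix a non-zero $g_0\geq0$ in $C_c((2,3))$ and put $c=w_2[g_0]/w_1[g_0]$. For
$g\in C_c((j+1,3j))$, \eqref{eq:w} gives
$w_j[g]\,w_2[g_0]=w_{j+1}[g]\,w_1[g_0]$. So $w_{j+1}=c\,w_j$ where both are
defined. The measures $c^{-j}w_j$ are therefore the restrictions of a single
Radon measure $U_0$ on $(1,\infty)$. By \eqref{eq:w} and a partition of
unity, $U_0[g\star g']=U_0[g]\,U_0[g']$ on $C_c((1,\infty))$.

For $g\in C_c((0,\infty))$, set $U[g]=U_0[g\star g_0]/U_0[g_0]$. This
defines a Radon measure which extends $U_0$, and
\[
U[g\star g']\,U_0[g_0]^2=U_0[g\star g_0\star g'\star g_0]
=U[g]\,U[g']\,U_0[g_0]^2.
\]
Thus the image of $U(dr)G(r,dx)$ under $(r,x)\mapsto(r-x,x)$ is
$U\otimes U$, and the identity extends to measurable functions. Finally,
$U((0,1])\,U([1,2])\leq\int_{[1,3]}\rQ_r[\zeta]\,U(dr)<\infty$, so $U$ is
finite near $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
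Assume (i). With $U$ given by Lemma \ref{lem:char}, the measure
$\N=\int r^{-1}U(dr)\rP_r$ is admissible and $\Q=\int U(dr)\rQ_r$.
Integrating \eqref{eq:cut} against $U$ gives \eqref{eq:mult}. So (ii) holds
by Theorem \ref{theo:mult}.

Assume (ii). By \eqref{eq:spine}, $\Q$ is invariant under reversal, and so
is $\rQ_r$ for $\pi_*$-a.e.\ $r$. Since $\pi_*$ has full support by Lemma
\ref{lem:spine}, continuity gives (i).

Under the last assumption of the theorem, continuity and positivity of
$\rQ_r[\zeta]$ give $c>0$ such that $\rQ_r[\zeta]\geq c$ for all $r\geq1$.
Let $I_R(\lambda)=\int_{(0,R]}\e^{-\lambda r}U(dr)$. By \eqref{eq:UU},
$I_R\leq I_1+I_R^2/c$. Choose $\lambda_0$ with $I_1(\lambda_0)<c/4$. On
$[\lambda_0,\infty)$, the function $I_R$ avoids the value $c/2$ and tends to
$0$. So $I_R(\lambda_0)<c/2$ for all $R$, and
$\Q[\e^{-\lambda_0\sigma}]<\infty$. By Theorem \ref{theo:mult}, multiplying
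$\pi_*$ by an exponential turns $\N$ into some $\N^\psi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(a) Forests are infinite $\cp_{\ell\N}$-a.e., so \eqref{eq:br} forces
$\pi=0$. By Theorem \ref{theo:mult} we can take $\N=\N^\psi$ with
$\psi(\lambda)=\alpha\lambda+\beta\lambda^2$. By \eqref{eq:girsanov}, the
laws given $\sigma$ do not depend on $\alpha$.

(b) Here $\rQ_r[\zeta]=r^a\rQ_1[\zeta]$, so we can take $\N=\N^\psi$.
Consider two independent variables with law proportional to $\e^{-x}U(dx)$.
Given that their sum is $r$, each has a law proportional to $G(r,\cdot)$. By
scaling, their ratio is independent of their sum. Lukacs' theorem
\cite{lukacs} states that independent, positive, non-degenerate variables
with this property have gamma laws. So
$\phi'(\lambda)=\int\e^{-\lambda x}U(dx)=C(\lambda+\theta)^{-p}$, with $p>0$
and $\theta\geq0$. Since $\psi(\lambda)=O(\lambda^2)$ at infinity, we have
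$p\leq1/2$. Hence $\psi=\psi_0(u+\cdot)-\psi_0(u)$ with $u\geq0$ and
$\psi_0(\lambda)=C'\lambda^{1/(1-p)}$, and \eqref{eq:girsanov} applies
again.

In both cases the identification extends from almost every $r$ to every $r$,
since the conditioned stable trees are continuous in $r$ by scaling.
\end{proof}

\section{Examples}\label{sec:ex}

We first check that Theorem \ref{theo:main} covers many trees which are not
self-similar. For them the fragmentation property holds for every mass, and
not only for almost every mass.

\begin{prop}\label{prop:cont}
Let $\N$ be a generalized L\'evy tree such that, for some $n$, $U^{*n}$ has
a density which is bounded on bounded sets. Then $(\N_r)$ has a version
which is a continuous fragmentation. This applies to $\N^\psi$ if, for some
$p\in(1,2]$,
\begin{equation}\label{eq:small}
\liminf_{\varepsilon\to0}\varepsilon^{p-2}
\Big(\beta+\int_{(0,\varepsilon]}\ell^2\pi(d\ell)\Big)>0.
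\end{equation}
\end{prop}

\begin{proof}
The convolution of two locally bounded functions vanishing on $(-\infty,0)$
is continuous on $\R$. Doubling $n$, we may therefore assume that the
density $q$ of $U^{*n}$ is continuous. It is positive on a dense open subset
of $(0,\infty)$, so $q*q>0$ on $(0,\infty)$.

Let $k=2n$ and sample $v_1,\ldots,v_k$ under $\N(dT)m^{\otimes k}$. Let
$\bt_i$ be the piece $\bt_h^+$ of $(T,v_i)$, where $h$ is the last height at
which another $v_j$ leaves the spine of $v_i$. Let $\bt_0$ be the rest of
the tree, with its $k$ points of attachment. By \eqref{eq:triple}, for each
$i\geq1$ the law of $(\bt_0,\ldots,\bt_k)$ is a product with factor $\Q$ in
coordinate $i$. So it is of the form $M\otimes\Q^{\otimes k}$. For every
$r>0$, $M(\sigma<r)$ is positive and finite, because $\pi_*$ has full
support and $\N$ is admissible.

Disintegrate $\Q^{\otimes n}=\int q(x)K_x\,dx$ with respect to the total
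mass. For every $r>0$, writing $r'=r-\sigma(\bt_0)$, put
\[
M_r=\int M(d\bt_0)\int dx\,q(x)\,q(r'-x)\;
\delta_{\bt_0}\otimes K_x\otimes K_{r'-x}.
\]
This measure is finite and non-zero, and
$\int M_r\,dr=M\otimes\Q^{\otimes k}$. By the remark on convolutions,
$M_r[F_0\otimes F_1\otimes F_2]$ is continuous in $r$ for bounded
$F_0,F_1,F_2$. So $M_r$ is weakly continuous. Normalize it and glue the
pieces, which is a continuous operation. We obtain a continuous version
$(\rP_r)$ of $(\N_r)$.

Let $F,F'$ be bounded and continuous, with $F=0$ for large $\zeta$ and
$F'=0$ for small $\sigma$. By \eqref{eq:mult}, for $\pi_*$-a.e.\ $r$,
\[
\rQ_r\Big[\int_0^\zeta F(\bt_h^-)
\big(F'(\bt_h^+)-\rQ_{Z_h}[F']\big)\,dh\Big]=0.
\]
The map $\bt\mapsto(\bt_h^-,\bt_h^+)$ is continuous at every $\bt$ with
$h<\zeta$ and $\xi_h=0$. Indeed, a sampled point goes to one piece or the
other according as it leaves the spine below or above $h$. So the left side
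is continuous in $r$, and it vanishes for all $r$. Since $h$ is a function
of $\bt_h^-$, we get \eqref{eq:frag} for every $r$ and a.e.\ $h$. For
arbitrary $h$, let $h'\downarrow h$ along such heights. The pair
$(\bt_h^-,\xi_h)$ is a function of $\bt_{h'}^-$, we have
$\bt_{h'}^+\to\bt_h^+$, and $\rQ_x$ is continuous in $x$. Hence
\eqref{eq:frag} holds at $h$.

Now assume \eqref{eq:small}. For $\theta\in\R$, write
$z=\phi(1+i\theta)=x+iy$. Then $x\geq\phi(1)>0$ and $\psi(z)=1+i\theta$.
Taking real parts gives
\[
\psi(x)-1=\beta y^2+\int\e^{-x\ell}(1-\cos y\ell)\,\pi(d\ell).
\]
If $|y|\geq x$ and $|y|$ is large, the right side is at least $c|y|^p$ by
\eqref{eq:small}, while $\psi(x)\leq Cx^2$. So $|z|\leq Cx^2$ in all cases,
and $|\theta|\leq|\psi(z)|\leq C|z|^2\leq C'x^4$. Using \eqref{eq:small}
again, we get for large $|\theta|$
\[
|\psi'(z)|\geq{\rm Re}\,\psi'(z)\geq\psi'(x)\geq cx^{p-1}
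\geq c'|\theta|^{(p-1)/4}.
\]
Since $\int\e^{-(1+i\theta)r}U(dr)=1/\psi'(z)$, the measure
$\e^{-r}U^{*n}(dr)$ has an integrable Fourier transform when $n(p-1)>4$. It
then has a bounded density.
\end{proof}

\begin{prop}\label{prop:ex}
There is a continuous fragmentation, invariant under re-rooting, which is
not a version of $(\N_r^\psi)$ for any branching mechanism $\psi$.
\end{prop}

\begin{proof}
Let $\pi(d\ell)=\exp(\ell^{3/2})\ind_{\{\ell>1\}}d\ell$ and
$\psi_L(\lambda)=\lambda^2+\int_1^L\e^{-\lambda\ell}\pi(d\ell)$. For large
$u$, the function $\psi_L(u+\cdot)-\psi_L(u)$ is a branching mechanism. By
\eqref{eq:girsanov}, the measure
\[
\N^{(L)}=\e^{\psi_L(u)\sigma}\,\N^{\psi_L(u+\cdot)-\psi_L(u)}
\]
does not depend on $u$ and increases with $L$. Let $\N$ be its limit.

For a branching mechanism with $\beta>0$, let $p_r$ be the continuous
density of $X_r$. By Kendall's identity \cite[Corollary VII.3]{b96}, the
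hitting time of $-x$ has density $xr^{-1}p_r(-x)$. Dividing by $x$ and
letting $x\to0$ gives $U(dr)=p_r(0)\,dr$. Let $g_r$ be the centered Gaussian
density with variance $2r$. Applying this to $\N^{(L)}$ and letting
$L\to\infty$, we find that the measure $U$ of $\N$ has density
\[
q(r)=\sum_{k\geq0}\frac{r^k}{k!}\int
g_r(\ell_1+\cdots+\ell_k)\,\pi^{\otimes k}(d\ell)
\leq g_r(0)\exp\Big(r\int\e^{-\ell^2/4r}\pi(d\ell)\Big).
\]
Here we used $(\sum_i\ell_i)^2\geq\sum_i\ell_i^2$. So $q$ is positive,
continuous, and $O(r^{-1/2})$ on bounded sets. Thus $\N$ is a generalized
L\'evy tree and $q*q$ is bounded on bounded sets. By Proposition
\ref{prop:cont} and Theorem \ref{theo:main}, $(\N_r)$ has a version
$(\rP_r)$ which is a continuous fragmentation invariant under re-rooting. By
\eqref{eq:mult} and continuity, $G(r,dx)=q(x)q(r-x)\,dx/q(r)$ for every $r$.

Suppose that $(\rP_r)$ is a version of $(\N_r^\psi)$, and let
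$\tilde U(dr)=r\,\N^\psi(\sigma\in dr)$. By \eqref{eq:mult},
$\tilde U\otimes\tilde U$ is the image of $\tilde U(dr)G(r,dx)$ under
$(r,x)\mapsto(r-x,x)$. Hence $\tilde U$ has a density $wq$, where
$w(x+y)=w(x)w(y)$ a.e. So $w$ is an exponential. But the term $k=1$,
restricted to $\ell\in[r,r+1]$, shows that $q(r)\geq\exp(r^{3/2}-Cr)$ for
large $r$. This contradicts $\int\e^{-r}\tilde U(dr)=\phi'(1)<\infty$.
\end{proof}

\end{document}
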